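\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\co}{^{\rm co}}
\newcommand{\weakly}{\rightharpoonup}
\newcommand{\weaklystar}{\overset{*}{\rightharpoonup}}

\title[Cartesian convexity via mean values]{Cartesian convexity and nonlocal supremal functionals: a short proof via mean values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreisbeck, Ritorto and Zappale proved that a nonlocal supremal functional with a lower semicontinuous and coercive supremand is weakly$^*$ lower semicontinuous exactly when the diagonalized supremand is Cartesian level convex. We give a short and self-contained proof of this theorem. It rests on a single identity: under Cartesian level convexity, the functional equals the supremum of the supremand over all pairs of mean values of its argument, and mean values are weakly$^*$ continuous. The proof uses no Young measures, no maximal Cartesian squares and no compactness argument, and it shows that coercivity can be dropped. The same point of view yields direct proofs of the two companion theorems on relaxation and $L^p$-approximation.
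\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To apply the direct method to a variational problem in $L^\infty$, one has to know which supremands give rise to weakly$^*$ lower semicontinuous functionals. For the local functional $u\mapsto\esssup_\Omega f(u)$ with lower semicontinuous $f$, the answer is level convexity, that is, convexity of the sublevel sets of $f$, see~\cite{ABP02,BJW01,BaL97}.

The subject of this note is the nonlocal counterpart
\begin{equation}\label{J}
J_W(u)=\esssup_{(x,y)\in\Omega\times\Omega}W(u(x),u(y)),\qquad u\in L^\infty(\Omega;\R^m),
\end{equation}
where $\Omega\subset\R^n$ is nonempty, open and bounded and $W:\R^m\times\R^m\to\R$ is lower semicontinuous. Kreisbeck and Zappale~\cite{KZ20} found that the relevant object is the symmetrized and diagonalized supremand
\[
\widehat W(\xi,\zeta)=\max\{W(\xi,\zeta),W(\zeta,\xi),W(\xi,\xi),W(\zeta,\zeta)\},
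\]
and they settled the case $m=1$. The general case was solved by Kreisbeck, Ritorto and Zappale~\cite{KRZ22}, who introduced the following notion. A set $K\subset\R^m\times\R^m$ is \emph{Cartesian convex} if, for all $A\subset\R^m$,
\begin{equation}\label{cartesian}
A\times A\subset K\qquad\text{implies}\qquad A\co\times A\co\subset K,
\end{equation}
with $A\co$ the convex hull of $A$. A function is \emph{Cartesian level convex} if each of its sublevel sets satisfies~\eqref{cartesian}.

Their main result,~\cite[Theorem~1.1]{KRZ22}, is the equivalence of $(i)$, $(ii)$ and $(iv)$ below for supremands that are also coercive, meaning $W(\xi,\zeta)\to\infty$ as $|(\xi,\zeta)|\to\infty$. We prove it without coercivity, by inserting condition $(iii)$. Here, $[u]_E=\frac1{|E|}\int_Eu\,dx$ is the mean value of $u$ on $E$.

\begin{theorem}[Characterization of weak$^*$ lower semicontinuity]\label{theo:lsc}
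For a lower semicontinuous $W:\R^m\times\R^m\to\R$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $J_W$ is sequentially weakly$^*$ lower semicontinuous on $L^\infty(\Omega;\R^m)$;
\item[$(ii)$] $\widehat W$ is Cartesian level convex;
\item[$(iii)$] for every $u\in L^\infty(\Omega;\R^m)$,
\begin{equation}\label{means}
J_W(u)=\sup\bigl\{W([u]_E,[u]_F): E,F\subset\Omega\text{ measurable with }|E|,|F|>0\bigr\};
\end{equation}
\item[$(iv)$] $J_W$ is lower semicontinuous for the weak$^*$ topology of $L^\infty(\Omega;\R^m)$.
\end{itemize}
\end{theorem}

The proof in~\cite{KRZ22} translates the problem into one about nonlocal inclusions by means of~\cite[Proposition~7.1]{KZ20}. It then invokes the description of their weak$^*$ closures in terms of maximal Cartesian squares from~\cite[Theorem~3.1]{KZ21}, which in turn is derived from a characterization of the associated Young measures. We are not aware of a different proof. Later work concerns functionals of gradients: a sufficient condition is given in~\cite{GaZ23}, and the results of~\cite{ToZ23} for vector fields on an interval are deduced from~\cite{KRZ22}.

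Our argument avoids weak$^*$ closures altogether. The number $J_W(u)$ is the supremum of $W$ over the square of the essential range of $u$. Up to closure, the set of mean values of $u$ lies between this range and its convex hull. Cartesian level convexity says that passing to the convex hull does not change the supremum. This gives~\eqref{means}, whose right-hand side is a supremum of weakly$^*$ lower semicontinuous functionals.

Several ingredients have precedents. Combining averages with a Jensen inequality is a classical route to lower semicontinuity; for the supremal Jensen inequality, see~\cite[Theorem~1.2]{BJW01}. The inequality ``$\geq$'' in~\eqref{means} is an instance of the Cartesian version in~\cite[Proposition~3.11]{KRZ22}. That solutions of a nonlocal inclusion take values in a set whose square lies in the constraint is shown in~\cite[Section~5]{KZ20}, and supports of product measures are exploited in~\cite[Lemma~3.4]{KZ21}. The oscillations used for necessity are standard, cf.~\cite[Lemma~2.1]{KZ21}. What we add is the identity~\eqref{means} and the shortcut it provides. None of the results just quoted is used in our proofs.

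\smallskip

The essential range also gives quick access to the other two theorems of~\cite{KRZ22}. The first is about the relaxed functional
\[
J_W^{\rm rlx}(u)=\inf\Bigl\{\liminf_{j\to\infty}J_W(u_j): u_j\weaklystar u\text{ in }L^\infty(\Omega;\R^m)\Bigr\}.
\]
Let $K^{\times\rm c}$ be the smallest set that contains $K$ and satisfies~\eqref{cartesian}, and let $\widehat W^{\times\rm lc}$ be the supremum of all Cartesian level convex functions below $\widehat W$. A square $B\times B\subset K$ is \emph{maximal} if no larger square lies in $K$. As in~\cite[Definition~3.8]{KRZ22}, $K$ has a \emph{basic Cartesian convexification} if each maximal square of $K^{\times\rm c}$ equals $B\co\times B\co$ for some maximal square $B\times B$ of $K$.

\begin{theorem}[{Relaxation,~\cite[Theorem~1.2]{KRZ22}}]\label{theo:rlx}
Let $W:\R^m\times\R^m\to\R$ be lower semicontinuous and coercive. If all sublevel sets of $\widehat W$ have a basic Cartesian convexification, then $J_W^{\rm rlx}=J_{\widehat W^{\times\rm lc}}$. If one of them does not, then $J_W^{\rm rlx}\neq J_G$ for every lower semicontinuous $G:\R^m\times\R^m\to\R$.
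\end{theorem}

The second is a nonlocal version of the power-law approximation in~\cite{CDP04}. The upper growth bound on $W$ assumed in~\cite{KRZ22} is not needed.

\begin{theorem}[{$L^p$-approximation,~\cite[Theorem~1.3]{KRZ22}}]\label{theo:Lp}
Let $q>1$ and $c_1,c_2>0$, and let $W:\R^m\times\R^m\to[0,\infty)$ be lower semicontinuous with $W(\xi,\zeta)\geq c_1|(\xi,\zeta)|^q-c_2$. For $q\leq p<\infty$, set
\[
I_W^p(u)=\Bigl(\int_\Omega\int_\Omega W^p(u(x),u(y))\,dx\,dy\Bigr)^{1/p}\ \text{ on }L^p(\Omega;\R^m),\qquad
I_W^\infty=J_W^{\rm rlx}\ \text{ on }L^\infty(\Omega;\R^m),
\]
and extend these functionals by $\infty$ to $L^q(\Omega;\R^m)$. Then $I_W^p$ $\Gamma$-converges to $I_W^\infty$ as $p\to\infty$ in the weak topology of $L^q(\Omega;\R^m)$. Moreover, if $p_j\to\infty$ and $\sup_jI_W^{p_j}(u_j)<\infty$, then $(u_j)_j$ is weakly relatively compact in $L^q(\Omega;\R^m)$, and the weak limits of its subsequences are essentially bounded.
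\end{theorem}

The note is structured as follows. Section~\ref{sec:prelim} contains the notation and two elementary lemmas, from which Theorem~\ref{theo:lsc} is deduced in Section~\ref{sec:lsc}. The remaining Sections~\ref{sec:rlx} and~\ref{sec:Lp} play no role in that proof; they treat Theorems~\ref{theo:rlx} and~\ref{theo:Lp}, respectively. Statement numbers in cited papers refer to their arXiv versions, where these exist.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $|E|$ for the Lebesgue measure of $E$, $B_r(\xi)$ for open balls in $\R^m$, $|(\xi,\zeta)|=\max\{|\xi|,|\zeta|\}$, and $L_c(W)=\{W\leq c\}$ for $c\in\R$. Recall that convex hulls of compact subsets of $\R^m$ are compact, and that a function with values in a closed convex set has all its mean values in that set.

For any $W:\R^m\times\R^m\to\R$ and $A\subset\R^m$, let
\[
S_W(A)=\sup_{A\times A}W,
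\]
with $S_W(\emptyset)=-\infty$. This quantity is increasing in $A$. From $\widehat W(\xi,\zeta)=S_W(\{\xi,\zeta\})$ we get $S_{\widehat W}=S_W$, so each of the inclusions $A\times A\subset L_c(W)$ and $A\times A\subset L_c(\widehat W)$ just means $S_W(A)\leq c$. Hence, Cartesian level convexity of $\widehat W$, and equally that of $W$, is the same as
\begin{equation}\label{Sco}
S_W(A\co)=S_W(A)\qquad\text{for all }A\subset\R^m.
\end{equation}
If $W$ is lower semicontinuous, its sublevel sets are closed, and therefore
\begin{equation}\label{Sclosure}
S_W(\overline A)=S_W(A)\qquad\text{for all }A\subset\R^m.
\end{equation}

\subsection{Essential ranges and mean values}
The essential range and the set of mean values of $u\in L^1(\Omega;\R^m)$ are
\[
R(u)=\bigl\{\xi\in\R^m:|u^{-1}(B_r(\xi))|>0\text{ for all }r>0\bigr\},\qquad
M(u)=\bigl\{[u]_E:E\subset\Omega,\ |E|>0\bigr\}.
\]
The complement of $R(u)$ is a union of open balls with null preimage, and thus a countable union of such balls. It follows that $R(u)$ is closed and that $u(x)\in R(u)$ for a.e.~$x\in\Omega$. In particular, $R(u)$ is compact exactly when $u$ is essentially bounded.

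\begin{lemma}\label{lem:range}
Let $u\in L^1(\Omega;\R^m)$ and let $W$ be lower semicontinuous. Then
\[
R(u)\subset\overline{M(u)},\qquad M(u)\subset\overline{R(u)\co},\qquad\text{and}\qquad J_W(u)=S_W(R(u)).
\]
\end{lemma}

\begin{proof}
If $\xi\in R(u)$, the mean value of $u$ on $u^{-1}(B_r(\xi))$ is within distance $r$ of $\xi$, which gives the first inclusion. The second inclusion and the bound $J_W(u)\leq S_W(R(u))$ hold because $u\in R(u)$ a.e.

Finally, let $\xi,\zeta\in R(u)$ and $t<W(\xi,\zeta)$. Then $W>t$ on $B_r(\xi)\times B_r(\zeta)$ for some $r>0$. Since $u^{-1}(B_r(\xi))\times u^{-1}(B_r(\zeta))$ has positive measure, $J_W(u)\geq t$.
\end{proof}

\subsection{Oscillations}
The next lemma is well known. For Theorem~\ref{theo:lsc}, we only need the case of one fixed finite set $A_j=A$.

\begin{lemma}\label{lem:osc}
Let $u\in L^\infty(\Omega;\R^m)$, and let $A_j\subset B_\rho(0)$ be compact sets with $R(u)\subset A_j\co$ for all $j$. Then there are measurable $u_j:\Omega\to A_j$ with $u_j\weaklystar u$ in $L^\infty(\Omega;\R^m)$.
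\end{lemma}

\begin{proof}
Cut $\Omega$ into cells by a grid of cubes of side length $1/j$. For each cell $E$ of positive measure, $[u]_E\in A_j\co$ is a finite convex combination $\sum_it_ia_i$ of points $a_i\in A_j$. Divide $E$ into pieces of measure $t_i|E|$ and let $u_j=a_i$ on the $i$th piece. On null cells, let $u_j$ be any constant in $A_j$. Then $u_j-u$ is bounded by $2\rho$ and has integral zero on each cell, so that
\[
\Bigl|\int_\Omega\varphi\,(u_j-u)\,dx\Bigr|\leq 2\rho\,|\Omega|\,{\rm Lip}(\varphi)\,\frac{\sqrt n}{j}\to0
\]
for every Lipschitz function $\varphi:\R^n\to\R$. These functions are dense in $L^1(\Omega)$.
\end{proof}

\section{Lower semicontinuity of nonlocal supremals}\label{sec:lsc}

\begin{proof}[Proof of Theorem~\ref{theo:lsc}]
$(ii)\Rightarrow(iii)$ By Lemma~\ref{lem:range},~\eqref{Sclosure} and~\eqref{Sco},
\[
J_W(u)=S_W(R(u))\leq S_W(M(u))\leq S_W(R(u)\co)=S_W(R(u)).
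\]
Thus $J_W(u)=S_W(M(u))$, which is~\eqref{means}.

\smallskip
$(iii)\Rightarrow(iv)$ For fixed $E$ and $F$, the map $u\mapsto([u]_E,[u]_F)$ is weakly$^*$ continuous. So~\eqref{means} expresses $J_W$ as a supremum of weakly$^*$ lower semicontinuous functionals.

\smallskip
$(iv)\Rightarrow(i)$ This holds in any topological space.

\smallskip
$(i)\Rightarrow(ii)$ Let $A\subset\R^m$ and $\xi,\zeta\in A\co$, and pick a finite set $A'\subset A$ whose convex hull contains $\xi$ and $\zeta$. Split $\Omega$ into two sets of positive measure, and let $u=\xi$ on one and $u=\zeta$ on the other. Lemma~\ref{lem:osc} provides $u_j:\Omega\to A'$ with $u_j\weaklystar u$, whence
\[
W(\xi,\zeta)\leq J_W(u)\leq\liminf_{j\to\infty}J_W(u_j)\leq S_W(A).
\]
Taking the supremum over $\xi$ and $\zeta$ yields~\eqref{Sco}.
\end{proof}

\begin{remark}[Nonlocal inclusions]
Let $K\subset\R^m\times\R^m$ be closed, and apply Theorem~\ref{theo:lsc} to the function $W$ that equals $0$ on $K$ and $1$ elsewhere. One finds that the set of all $u\in L^\infty(\Omega;\R^m)$ with $(u(x),u(y))\in K$ a.e.\ is weakly$^*$ closed if and only if $K$ satisfies~\eqref{cartesian}. For compact, symmetric and diagonal $K$, this is~\cite[Proposition~4.1]{KRZ22}.
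\end{remark}

\begin{remark}[Comparison with the definition by segments]
Besides~\eqref{cartesian}, there is a formulation in~\cite[Definition~3.1]{KRZ22} that asks $K$ to contain $[a,b]\times\{z\}$ and $\{z\}\times[a,b]$ whenever $\{a,b,z\}\times\{a,b,z\}\subset K$. Theorem~\ref{theo:lsc} holds with either definition, because the two agree for $K=L_c(\widehat W)$.

Indeed,~\eqref{cartesian} clearly implies the segment condition. Conversely, assume the latter and let $A\times A\subset K$, $a,b\in A$ and $p\in[a,b]$. Then $(p,z),(z,p)\in K$ for all $z\in A$, and also $(p,p)\in K$, since $\widehat W(p,p)\leq\widehat W(p,a)$. So the square of $A\cup\{p\}$ lies in $K$. Any two points of $A\co$ can be added to $A$ in finitely many steps of this kind, which proves~\eqref{cartesian}.

For general sets the segment condition is weaker, as the boundary of $[0,1]^2$ shows. Hulls and envelopes in this note always refer to~\eqref{cartesian}.
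\end{remark}

\section{Relaxation}\label{sec:rlx}

In this section, $W$ is lower semicontinuous and coercive. Thus, $W$ is bounded from below, and all sets $A$ with $S_W(A)\leq c$ lie in a ball that depends only on $c$. For $D\subset\R^m$, define
\begin{equation}\label{T}
T_W(D)=\inf\bigl\{S_W(A):A\subset\R^m\text{ compact},\ D\subset A\co\bigr\},
\end{equation}
with $\inf\emptyset=\infty$. Then $T_W$ is increasing and $T_W(D)=T_W(\overline D)=T_W(D\co)$. If $D$ is nonempty and bounded, $T_W(D)$ is finite, as one sees by taking for $A$ the vertices of a large simplex.

\subsection{A representation formula}
The lower bounds in Theorems~\ref{theo:rlx} and~\ref{theo:Lp} both come from the following lemma. It is a variant of the results on approximate inclusions in~\cite[Section~3]{KZ21}, with a single probability measure in place of a Young measure.

We use the theorems of Prokhorov and portmanteau~\cite[Theorems~5.1 and~2.1]{Bil99} in this form: probability measures $\mu_j$ on $\R^m$ with uniformly bounded first moments have a subsequence that converges to a probability measure $\mu$ when tested with bounded continuous functions, and along it, $\liminf_j\mu_j(U)\geq\mu(U)$ for every open set $U$.

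\begin{lemma}\label{lem:lower}
Let $q>1$, $c\in\R$ and $u_j\weakly u$ in $L^q(\Omega;\R^m)$. Suppose that
\begin{equation}\label{inmeasure}
\bigl|\{(x,y)\in\Omega\times\Omega:W(u_j(x),u_j(y))>t\}\bigr|\to0\qquad\text{for every }t>c.
\end{equation}
Then there is a compact $A\subset\R^m$ with $S_W(A)\leq c$ and $R(u)\subset A\co$. In particular, $u\in L^\infty(\Omega;\R^m)$.
\end{lemma}

\begin{proof}
After passing to a subsequence, the distributions $\mu_j=|u_j^{-1}(\cdot)|/|\Omega|$ converge in the above sense to some $\mu$. Set $A=\supp\mu$.

Suppose $W(\xi,\zeta)>t>c$ for some $\xi,\zeta\in A$. Then $W>t$ on $U\times U'$ for open balls $U\ni\xi$ and $U'\ni\zeta$, and~\eqref{inmeasure} gives the contradiction
\[
0<\mu(U)\mu(U')\leq\liminf_{j\to\infty}\mu_j(U)\mu_j(U')=0.
\]
Hence $S_W(A)\leq c$, and the closed set $A$ is compact by coercivity.

The convex function $d=\dist(\cdot,A\co)$ vanishes on $A$. Testing with $\min\{d,1\}$ shows that $d(u_j)\to0$ in measure, and then also in $L^1(\Omega)$, because this sequence is bounded in $L^q(\Omega)$. By Jensen's inequality,
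\[
d([u]_E)=\lim_{j\to\infty}d([u_j]_E)\leq\lim_{j\to\infty}[d(u_j)]_E=0\qquad\text{whenever }|E|>0.
\]
So $M(u)\subset A\co$, and Lemma~\ref{lem:range} yields $R(u)\subset A\co$.
\end{proof}

A formula equivalent to the next one, written with maximal squares, appears in~\cite[Section~5]{KRZ22}.

\begin{proposition}\label{prop:rlx}
It holds that $J_W^{\rm rlx}(u)=T_W(R(u))$ for all $u\in L^\infty(\Omega;\R^m)$. Moreover, the infimum in~\eqref{T} is attained for every bounded $D$.
\end{proposition}

\begin{proof}
If $u_j\weaklystar u$ and $\limsup_jJ_W(u_j)\leq c$, then Lemma~\ref{lem:lower} applies with $q=2$ and gives $T_W(R(u))\leq c$. Using this for subsequences that realize the lower limit, we obtain $T_W(R(u))\leq J_W^{\rm rlx}(u)$.

Now let $c=T_W(R(u))$ and choose compact sets $A_j$ with $R(u)\subset A_j\co$ and $S_W(A_j)\to c$. They lie in a common ball, so Lemma~\ref{lem:osc} provides $u_j\weaklystar u$ with $J_W(u_j)\leq S_W(A_j)$. This proves $J_W^{\rm rlx}(u)\leq c$. Applied to the same sequence, Lemma~\ref{lem:lower} produces a minimizer in~\eqref{T} for $D=R(u)$.

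Every nonempty compact set is an essential range: partition $\Omega$ into countably many sets of positive measure and assign to them the points of a dense sequence. For nonempty bounded $D$, a minimizer for $\overline D$ is also one for $D$. For $D=\emptyset$, take $A=\emptyset$.
\end{proof}

\subsection{Structure preservation}

\begin{proof}[Proof of Theorem~\ref{theo:rlx}]
Let $K_c=L_c(\widehat W)$. The hull $K_c^{\times\rm c}$ is bounded, since $K_c$ lies in the square of a ball, which is Cartesian convex.

\smallskip
\noindent\textit{Step~1: Reformulation.} We claim that $K_c$ has a basic Cartesian convexification if and only if
\begin{equation}\label{basic}
T_W(D)\leq c\qquad\text{whenever }D\times D\subset K_c^{\times\rm c}.
\end{equation}
By Zorn's lemma, every square in a set is contained in a maximal one. So if the convexification is basic and $D\times D\subset K_c^{\times\rm c}$, then $D\subset B\co$ for some $B$ with $B\times B\subset K_c$, and $T_W(D)\leq S_W(\overline B)\leq c$.

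Conversely, assume~\eqref{basic} and let $D\times D$ be maximal in $K_c^{\times\rm c}$. By Proposition~\ref{prop:rlx}, $D\subset B\co$ for some square $B\times B\subset K_c$, which we may enlarge to a maximal one. As $B\co\times B\co\subset K_c^{\times\rm c}$, the maximality of $D\times D$ forces $D=B\co$.

\smallskip
\noindent\textit{Step~2: Sufficiency.} Assume~\eqref{basic} for all $c$, and set $V(\xi,\zeta)=T_W(\{\xi,\zeta\})\leq\widehat W(\xi,\zeta)$. By Carath\'eodory's theorem, each point in the convex hull of a subset of $\R^m$ is a convex combination of $m+1$ of its elements. Together with the attainment in~\eqref{T}, this shows that $V(\xi,\zeta)\leq c$ if and only if $\xi$ and $\zeta$ are both convex combinations of points $a_1,\dots,a_{2m+2}$ with $W(a_i,a_k)\leq c$ for all $i,k$. The admissible points and weights form a compact set. Hence $L_c(V)$ is compact and $V$ is lower semicontinuous. The same description gives $L_c(V)\subset K_c^{\times\rm c}$.

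Therefore, $S_V(D)\leq c$ implies $T_W(D)\leq c$ by~\eqref{basic}. Since $S_V\leq T_W$ by the monotonicity of $T_W$, we have $S_V=T_W$. Lemma~\ref{lem:range} and Proposition~\ref{prop:rlx} now yield $J_V=J_W^{\rm rlx}$.

It remains to identify $V$. It is Cartesian level convex, because $S_V=T_W$ satisfies~\eqref{Sco}. If $V'\leq\widehat W$ is any Cartesian level convex function and $\xi,\zeta\in A\co$, then
\[
V'(\xi,\zeta)\leq S_{V'}(A\co)=S_{V'}(A)\leq S_W(A).
\]
Minimizing over compact $A$ gives $V'\leq V$. Thus $V=\widehat W^{\times\rm lc}$.

\smallskip
\noindent\textit{Step~3: Necessity.} Suppose that $J_W^{\rm rlx}=J_G$ with $G$ lower semicontinuous. By Lemma~\ref{lem:range} and Proposition~\ref{prop:rlx}, $S_G$ and $T_W$ agree on essential ranges, hence on all compact sets, and by~\eqref{Sclosure} on all bounded sets. If $\xi,\zeta\in A\co$ with $A$ finite, it follows that
\[
G(\xi,\zeta)\leq S_G(A\co)=T_W(A\co)=T_W(A)=S_G(A).
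\]
As any two points of a convex hull lie in the hull of a finite subset, $G$ is Cartesian level convex. In addition, $G(\xi,\zeta)\leq T_W(\{\xi,\zeta\})\leq\widehat W(\xi,\zeta)$. Consequently, $K_c^{\times\rm c}\subset L_c(G)$ for all $c$. If $D\times D\subset K_c^{\times\rm c}$, then $D$ is bounded and $T_W(D)=S_G(D)\leq c$, which is~\eqref{basic}.
\end{proof}

\section{$L^p$-approximation}\label{sec:Lp}

\begin{proof}[Proof of Theorem~\ref{theo:Lp}]
Fix a sequence $(p_j)_j\subset[q,\infty)$ with $p_j\to\infty$. We verify compactness and the two inequalities that define $\Gamma$-convergence.

\smallskip
\noindent\textit{Step~1: Compactness.} For all $p\geq q$ and $u\in L^q(\Omega;\R^m)$, the lower bound on $W$ and H\"older's inequality give
\[
c_1|\Omega|\int_\Omega|u|^q\,dx\leq c_2|\Omega|^2+|\Omega|^{2-2/p}\,I_W^p(u).
\]
So sequences of bounded energy are bounded, and hence weakly relatively compact, in $L^q(\Omega;\R^m)$. That their limits are essentially bounded is part of the next step.

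\smallskip
\noindent\textit{Step~2: Lower bound.} Let $u_j\weakly u$ in $L^q(\Omega;\R^m)$ with $c=\liminf_jI_W^{p_j}(u_j)<\infty$, and pass to a subsequence along which $c$ is the limit. For $t>c$, Chebyshev's inequality yields
\[
\bigl|\{(x,y)\in\Omega\times\Omega:W(u_j(x),u_j(y))>t\}\bigr|\leq\bigl(I_W^{p_j}(u_j)/t\bigr)^{p_j}\to0.
\]
By Lemma~\ref{lem:lower} and Proposition~\ref{prop:rlx}, $u\in L^\infty(\Omega;\R^m)$ and $I_W^\infty(u)=T_W(R(u))\leq c$.

\smallskip
\noindent\textit{Step~3: Upper bound.} Let $u\in L^\infty(\Omega;\R^m)$. Proposition~\ref{prop:rlx} provides a compact set $A$ with $R(u)\subset A\co$ and $S_W(A)=J_W^{\rm rlx}(u)$. Take $u_j:\Omega\to A$ from Lemma~\ref{lem:osc}. Then $u_j\weakly u$ in $L^q(\Omega;\R^m)$ and
\[
\limsup_{j\to\infty}I_W^{p_j}(u_j)\leq\lim_{j\to\infty}|\Omega|^{2/p_j}S_W(A)=I_W^\infty(u).\qedhere
\]
\end{proof}

\end{document}
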